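\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={red},citecolor={blue},urlcolor={blue}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{\mathbf e}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\II}{\operatorname{II}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

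\begin{document}

\title{A short proof of the non-existence of singular Borcherds products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F55, 11F11, 11F22}


\keywords{Orthogonal modular forms, singular weight, Borcherds products, valence formula, Leech lattice}

\begin{abstract}
Let $F$ be a modular form of singular weight on $\Orth(l,2)$, $l\geq 3$, whose zero set is a union of rational quadratic divisors. Wang and Williams deduced from the classification of reflective modular forms of large rank that either $l\leq 20$, or $l=26$ and $F$ is the Borcherds form $\Phi_{12}$. We give a direct proof, by applying the valence formula to the value of $F$ at a one-dimensional cusp. The proof also improves the condition $l\leq 20$ to: $l\leq 14$ or $l=18$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof, and a sharper version, of the theorem of Wang and Williams \cite{WW23} that bounds the signature of holomorphic Borcherds products of singular weight.

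Throughout, $M$ is an even lattice of signature $(l,2)$, where $l\geq 3$, and $V=M\otimes\QQ$. Fix a connected component $\cD$ of
$$
\{[\cZ]\in\PP(V\otimes\CC):\ (\cZ,\cZ)=0,\ (\cZ,\bar{\cZ})<0\},
$$
and write $\Orth^+(V)$ and $\Orth^+(M)$ for the groups of isometries of $V$ and $M$ that map $\cD$ to itself. A \emph{modular form} of weight $k$ for a finite-index subgroup $\Gamma<\Orth^+(M)$ is a holomorphic function on the cone over $\cD$ that is homogeneous of degree $-k$ and $\Gamma$-invariant up to a character. Half-integral weights and multiplier systems are allowed, and are defined on a tube domain as usual. A non-constant form has weight at least $l/2-1$, the \emph{singular weight}. Each $v\in V$ with $v^2>0$ determines a \emph{rational quadratic divisor} $v^\perp\subset\cD$ and a reflection $\sigma_v\in\Orth^+(V)$. We use the terminology of \cite{WW23}.

\begin{definition}
A non-constant modular form is \emph{special} if every component of its zero divisor is a rational quadratic divisor.
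\end{definition}

Non-constant holomorphic Borcherds products \cite{Bor95, Bor98} are special. The best known one of singular weight is the form $\Phi_{12}$ on the even unimodular lattice $\II_{26,2}$. In \cite[Section 17, Problem 3]{Bor95} Borcherds asked whether the products of singular weight are finite in number, and whether any of them has $l>26$.

Scheithauer \cite{Sch17} treated unimodular lattices and obtained bounds for lattices of prime level. Wang and Williams \cite{WW23} settled the second question: a special form of singular weight has $l\leq 20$ or is a multiple of $\Phi_{12}$. Their proof combines the Margulis arithmeticity theorem, a reduction of lattices due to Ma \cite{Ma18}, and Wang's classification of reflective modular forms of large rank \cite{Wan23}. That classification depends in turn on Bruinier's converse theorem \cite{Bru14}. More recently, Sun, Wang and Williams \cite{SWW26} classified the singular products on lattices that split two unimodular hyperbolic planes, and Li and Wang \cite{LW26} proved finiteness in general, again using \cite{Wan23} to bound $l$.

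Our argument works directly with Fourier series and needs none of these results. It begins with a simple relation between Fourier coefficients (Lemma \ref{lem:reflection}), from which we first recover the two structure theorems of \cite{WW23}.

\begin{theorem}[Wang--Williams]\label{MTH1}
Let $F$ be a special modular form of singular weight for $\Gamma<\Orth^+(M)$.
\begin{enumerate}
\item Every component $v^\perp$ of the divisor of $F$ has multiplicity one, and $F\circ\sigma_v=-F$.
\item Some even lattice of full rank in $V$ is preserved by $\Gamma$ and by all of these reflections $\sigma_v$. In other words, $F$ is reflective on that lattice.
\end{enumerate}
\end{theorem}

The main new step concerns the value of $F$ at a one-dimensional cusp, that is, its zeroth Fourier--Jacobi coefficient. This is a modular form of the same weight on the upper half-plane $\HH$. We write $\e(t)=e^{2\pi it}$ and $q^h=\e(h\tau)$.

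\begin{theorem}\label{MTH2}
Let $F$ be a special modular form of singular weight $k$, and suppose that its value $f$ at some one-dimensional cusp is not identically zero.
\begin{enumerate}
\item The function $f$ has no zeros in $\HH$.
\item If $\gamma\in\SL_2(\ZZ)$ and the Fourier expansion of $f|_k\gamma$ has leading exponent $h>0$, then $f|_k\gamma$ is a power series in $q^h$.
\end{enumerate}
\end{theorem}

Part (2) implies that $f$ has order at most one at every cusp of its full symmetry group. The valence formula then bounds $k$, and leads to the main theorem.

\begin{theorem}\label{MTH3}
Let $F$ be a special modular form of singular weight for a finite-index subgroup of $\Orth^+(M)$. Then $l\leq 14$, $l=18$ or $l=26$. If $l=26$, then $V$ contains a rescaled copy of $\II_{26,2}$, and $F$ is a constant multiple of the Borcherds form $\Phi_{12}$ of that lattice.
\end{theorem}

Examples exist for $l=14$, $18$ and $26$ (see \cite{DSW23}). It is conjectured in \cite{SWW26} that singular products occur only for $l\in\{3,4,6,8,10,12,14,18,26\}$. Theorem \ref{MTH3} confirms this in the range $l\geq 14$.

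Apart from generalities on modular forms and Fuchsian groups, the bound on $l$ uses no outside results. To recognize $\Phi_{12}$ we also use its basic properties and two classical facts about the Leech lattice.

The closest earlier argument is in \cite[Section 3]{WW22}, where a singular product on a maximal lattice is identified through its first two Fourier--Jacobi coefficients at a cusp where it does not vanish. That argument relies on the input of the Borcherds lift and on invariance under all of $\SL_2(\ZZ)$, and neither is available here. In \cite{DSW23}, following \cite{Sch17}, the valence formula is applied to the inputs of reflective products, and eleven singular products are shown to restrict to eta products at suitable cusps. Our Lemma \ref{lem:reflection} is a Fourier series version of \cite[Theorem 2.1]{WW23}, which was proved with the Laplace operator. The final step of our proof imitates Conway's determination of the simple roots of $\II_{25,1}$ \cite[Chapter 27]{CS99}.

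Sections \ref{sec:th1}, \ref{sec:th2} and \ref{sec:th3} contain the proofs of Theorems \ref{MTH1}, \ref{MTH2} and \ref{MTH3} respectively. A reader who wants only Theorem \ref{MTH3} can go from Lemma \ref{lem:reflection} straight to Section \ref{sec:th2}.

\section{Proof of Theorem \ref{MTH1}}\label{sec:th1}

In this section we fix notation and show what vanishing on a hyperplane means for Fourier coefficients. From now on $F$ is a special modular form of weight $k=l/2-1$ for $\Gamma$.

The space $V$ is indefinite of dimension at least five, so it contains an isotropic line. Given any such line we can write
$$
V=\QQ\oplus K\oplus\QQ,\qquad (A,\alpha,B)^2=\alpha^2+2AB,
$$
where $K$ has signature $(l-1,1)$ and the line is spanned by $(0,0,1)$. The map $Z\mapsto(1,Z,-Z^2/2)$ identifies $\cD$ with the tube domain $\HH_K=K\otimes\RR+i\mathcal C$, where $\mathcal C$ is one of the two cones of vectors of negative norm. We view $F$ as a function on $\HH_K$. The following facts are standard.

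\begin{enumerate}
\item[(a)] The character or multiplier system of $F$ has finite order, since $\Gamma$ has finite abelianization \cite[Chapter 1]{BHV08}. For $g\in\Orth^+(V)$, the translate $F|_kg$ is a special form for the finite-index subgroup $g^{-1}\Gamma g\cap\Orth^+(M)$.
\item[(b)] There is an expansion $F(Z)=\sum_\mu c(\mu)\e((\mu,Z))$, converging absolutely and locally uniformly, in which $\mu$ runs over the vectors of a lattice in $K$ that satisfy $\mu^2=0$ and $(\mu,\mathcal C)\geq 0$. This is the Koecher principle together with the basic property of the singular weight \cite[Section 3]{Bor95}.
\item[(c)] The components of the divisor of $F$ fall into finitely many $\Gamma$-orbits, because a power of $F$ is a section of a line bundle on the projective compactification of $\Gamma\backslash\cD$ \cite{BB66}. They can therefore be written as $v^\perp$ with $v\in M$ of bounded norm.
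\end{enumerate}

We call any series $G$ of the shape described in (b) a \emph{singular series}, whether or not it is modular, and we write $\supp G=\{\mu: c(\mu)\neq 0\}$.

\begin{lemma}\label{lem:reflection}
Let $\alpha\in K$ with $\alpha^2>0$, and let $\beta\in\QQ$. Suppose that a singular series $G$ with coefficients $c(\mu)$ vanishes on the hyperplane $(\alpha,Z)=\beta$. Then every $\mu\in K$ with $\mu^2=0$ satisfies
\begin{equation}\label{eq:reflection}
c(\mu+t\alpha)\,\e(t\beta)=-c(\mu),\qquad\text{where } t=-2(\alpha,\mu)/\alpha^2 .
\end{equation}
In particular, if $\mu\in\supp G$, then $t\neq 0$ and $\mu+t\alpha\in\supp G$.
\end{lemma}

\begin{proof}
Substitute $Z=\beta\alpha/\alpha^2+W$, where $W$ runs over the tube domain $\HH_K\cap\alpha^\perp$. Two exponents give the same exponential in $W$ exactly when they differ by a multiple of $\alpha$. The only vectors of norm zero in $\mu+\QQ\alpha$ are $\mu$ and $\mu+t\alpha$. The vanishing of the corresponding Fourier coefficient in $W$ therefore reads $c(\mu)+c(\mu+t\alpha)\e(t\beta)=0$ if $t\neq 0$, and $c(\mu)=0$ if $t=0$.
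\end{proof}

\begin{proof}[Proof of Theorem \ref{MTH1}]
(1) Since $F$ is not constant, (b) shows that $K$ is isotropic, so $V$ contains an isotropic plane. This plane contains a line orthogonal to $v$. In the coordinates attached to that line we have $v=(0,\alpha,-\beta)$, the divisor $v^\perp$ is the hyperplane $(\alpha,Z)=\beta$, and
$$
\sigma_v(Z)=Z-2\big((\alpha,Z)-\beta\big)\alpha/\alpha^2
$$
with trivial automorphy factor. As $(\mu,\sigma_v(Z))=(\mu+t\alpha,Z)-t\beta$, equation \eqref{eq:reflection} says that a singular series vanishing on $v^\perp$ is odd under $\sigma_v$. Thus $F$ is odd, and its derivative $\partial_\alpha F$ in the direction $\alpha$ is an even singular series. If $v^\perp$ were a multiple zero, then $\partial_\alpha F$ would also be odd, and hence zero. Since $F$ vanishes on $v^\perp$, this would give $F=0$.

(2) The divisor of $F$ is not empty, as otherwise $1/F$ would be a modular form of negative weight. Fix a set of representatives for $\QQ_{>0}$ modulo squares. Let $R$ be the set of $v\in V$ such that $v^2$ is one of these representatives and $F$ vanishes on $v^\perp$. Each component of the divisor contributes exactly one pair $\pm v$ to $R$. The set $R$ is stable under $\Gamma$ and, by (1), under all $\sigma_v$ with $v\in R$. By (c) it consists of finitely many $\Gamma$-orbits, so $dR\subset M$ for some positive integer $d$. It spans $V$, because $\Gamma$ acts irreducibly on $V$ by the Borel density theorem. The lattice generated by $dR$ has the required properties.
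\end{proof}

\section{Proof of Theorem \ref{MTH2}}\label{sec:th2}

In this section we prove two lemmas, each by applying Hurwitz's theorem to a limit of $F$.

A one-dimensional cusp is an isotropic plane in $V$. We may assume that it is spanned by $(0,0,1)\in V$ and by the first summand of a decomposition
$$
K=\QQ\oplus V_0\oplus\QQ,\qquad (a,x,m)^2=x^2-2am,
$$
where $V_0$ is positive definite of dimension $l-2$. Write $Z=(-\omega,z,-\tau)$ and $F=F(\tau,z,\omega)$, so that $(\mu,Z)=a\tau+(x,z)+m\omega$ for $\mu=(a,x,m)$. We choose signs so that $\HH_K$ is given by $\im\tau>0$ and $2\im\tau\im\omega>(\im z)^2$. The exponents of a singular series then satisfy $a,m\geq 0$ and $x^2=2am$. Hence
$$
F(\tau,z,\omega)=f(\tau)+\sum_{m>0}\phi_m(\tau,z)\e(m\omega),
$$
and $f$ is the value of $F$ at the cusp. We assume that $f\neq 0$. Such a cusp always exists: take the first summand of $K$ to be spanned by a nonzero vector of $\supp F$.

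The group $\SL_2(\ZZ)$ embeds in $\Orth^+(V)$ in the usual way. A matrix $\gamma$ with bottom row $(C,D)$ acts by
\begin{equation}\label{eq:SL2}
(F|_k\gamma)(\tau,z,\omega)=(C\tau+D)^{-k}F\Big(\gamma\tau,\ \frac{z}{C\tau+D},\ \omega-\frac{Cz^2}{2(C\tau+D)}\Big).
\end{equation}
The value of $F|_k\gamma$ at the cusp is $f|_k\gamma$. In particular, $f$ is a holomorphic modular form of weight $k$ for a finite-index subgroup of $\SL_2(\ZZ)$, with a multiplier system of finite order.

Some $\phi_m$ is nonzero. Indeed, for sufficiently divisible $y\in V_0\setminus\{0\}$ the isometry
$$
(a,x,m)\mapsto(a,\ x+ay,\ m+(x,y)+ay^2/2)
$$
belongs to $\Gamma$. It therefore preserves $\supp F$, and it sends $(a,0,0)$ with $a>0$ to a vector with $m>0$. We replace $(\tau,\omega)$ by $(r\tau,\omega/r)$ for a suitable $r\in\QQ_{>0}$, so that \emph{the least $m>0$ with $\phi_m\neq 0$ is $m=1$}.

\begin{lemma}\label{lem:nonvanishing}
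The function $f$ has no zeros in $\HH$.
\end{lemma}

\begin{proof}
By (c), there is a constant $N$ such that every component of the divisor of $F$ has an equation
\begin{equation}\label{eq:divisor}
A(\tau\omega-z^2/2)+a\tau+(x,z)+m\omega+B=0,\qquad x^2+2(AB-am)\leq 2N,
\end{equation}
with $A,B,a,m\in\ZZ$ and $x$ in a fixed lattice in $V_0$. Suppose that this component passes through a point $(\tau,0,\omega)$. If $A=m=0$, then $a\tau+B=0$ and so $a=B=0$. In that case $F$ vanishes identically on $z=0$, contrary to $f\neq 0$. Hence $(A,m)\neq(0,0)$ and $\omega=-(a\tau+B)/(A\tau+m)$. Taking imaginary parts gives
\begin{equation}\label{eq:height}
0<|A\tau+m|^2\,\frac{\im\omega}{\im\tau}=AB-am\leq N.
\end{equation}
On a compact subset of $\HH$, the numbers $|A\tau+m|$ have a positive lower bound independent of $(A,m)$. So $F(\tau,0,iT)$ has no zeros on that subset once $T$ is large. These functions converge locally uniformly to $f\neq 0$ as $T\to\infty$, and Hurwitz's theorem proves the lemma.
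\end{proof}

The second lemma produces zeros of $F$ from just two of its Fourier coefficients. When $F$ is the denominator of a generalized Kac--Moody algebra, $\rho$ and $\alpha$ below play the roles of the Weyl vector and a real simple root.

\begin{lemma}\label{lem:main}
Suppose that $f$ has leading exponent $h>0$. Put $\rho=(h,0,0)$, let $\lambda=(y^2/2,y,1)$ be any vector of $\supp F$ with last coordinate $1$, and put $\alpha=\lambda-\rho$.
\begin{enumerate}
\item Every $\beta\in\CC$ with $\e(\beta)=-c(\rho)/c(\lambda)$ is rational, and $F$ vanishes on the hyperplane $(\alpha,Z)=\beta$.
\item For every $\mu\in\supp F$, the number $(\alpha,\mu)/h$ is a nonzero integer.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $y=0$, by taking $\lambda$ as the basis vector $(0,0,1)$ of $K$ and the orthogonal complement of $\rho$ and $\lambda$ as $V_0$. This changes neither $\tau$, nor $f$, nor the last coordinate of any exponent. Now $(\alpha,Z)=\omega-h\tau$.

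Let $(a,x,m)\in\supp F$. Either $m=0$ and $a\geq h$, or $m\geq 1$ and $a=x^2/(2m)$. Thus $a+hm\geq h$, with equality only for $\rho$ and $\lambda$. By dominated convergence,
$$
e^{2\pi hT}F(\tau+iT,\ z,\ \omega+ihT)\longrightarrow P(\tau,z,\omega):=c(\rho)\e(h\tau)+c(\lambda)\e(\omega)\qquad(T\to\infty)
$$
locally uniformly on $K\otimes\CC$. The non-constant function $P(0,0,\omega)$ vanishes at $\omega=\beta$. By Hurwitz's theorem there are numbers $\omega_T\to\beta$ such that $F(iT,0,\omega_T+ihT)=0$ for all large $T$.

Choose a component \eqref{eq:divisor} through each of these zeros. Inequality \eqref{eq:height} becomes
$$
0<(A^2T^2+m^2)(h+o(1))=AB-am\leq N.
$$
For large $T$ this forces $A=0$ and $0<-am\leq N$. Then $x^2\leq 2N$, and $B=-m\re\omega_T$ is bounded as well. So only finitely many components occur, and one of them, say $H$, occurs for a sequence $T\to\infty$. Along this sequence
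$$
iT(a+hm)+m\omega_T+B=0,
$$
which gives $a=-hm$ and $B=-m\beta$. Therefore $\beta$ is rational, and $H$ is the hyperplane
$$
\omega-h\tau+(x,z)/m=\beta .
$$
This hyperplane is stable under the shifts $(\tau,\omega)\mapsto(\tau+iT,\omega+ihT)$, so the limit $P$ also vanishes on it. That is, $P(0,z,\beta-(x,z)/m)=0$ for all $z$, which is possible only if $x=0$.

(2) We have $\alpha^2=2h$, so the number $t$ in Lemma \ref{lem:reflection} is $-(\alpha,\mu)/h$. By (1), that lemma applies to both $\beta$ and $\beta+1$. Hence $t\neq 0$ and $\e(t)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MTH2}]
Part (1) is Lemma \ref{lem:nonvanishing}. If $f$ has leading exponent $h>0$ and $q^a$ occurs in $f$, then Lemma \ref{lem:main} (2) with $\mu=(a,0,0)$ gives $a\in h\ZZ$. This conclusion is unaffected by the rescaling of $\tau$ made above. Applying it to the special form $F|_k\gamma$ proves part (2).
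\end{proof}

\section{Proof of Theorem \ref{MTH3}}\label{sec:th3}

In this section we first bound the weight and then identify $\Phi_{12}$. We keep the notation of Section \ref{sec:th2}, with a cusp at which $f\neq 0$, and we write $\Delta=q\prod_{n\geq 1}(1-q^n)^{24}$.

\begin{lemma}\label{lem:valence}
If $k>6$, then $k=8$ or $k=12$. If $k=12$, then $f$ is a constant multiple of $\Delta(u\tau+b)$ for some $u\in\QQ_{>0}$ and $b\in\QQ$.
\end{lemma}

\begin{proof}
Let $\cG<\PSL_2(\RR)$ be the stabilizer of the function $(\im\tau)^{k/2}|f(\tau)|$. It is closed, and it contains a finite-index subgroup of $\PSL_2(\ZZ)$. That subgroup acts irreducibly on $\mathfrak{sl}_2(\RR)$, so $\cG$ is either discrete or all of $\PSL_2(\RR)$. The second case is impossible, since $\log|f|$ is harmonic and $\log\im\tau$ is not. Hence $\cG$ is a Fuchsian group commensurable with $\PSL_2(\ZZ)$. Its set of cusps is $\PP^1(\QQ)$, and some power of $f$ is a modular form of even weight and trivial character for $\cG$.

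Consider a cusp $\gamma\infty$ with $\gamma\in\SL_2(\ZZ)$. Let $\tau\mapsto\tau+w$, with $w>0$, generate the stabilizer of $\infty$ in $\gamma^{-1}\cG\gamma$, and let $h$ be the leading exponent of $f|_k\gamma$. The order of $f$ at this cusp is $\nu=hw$. If $h>0$, then $\tau\mapsto\tau+1/h$ lies in $\gamma^{-1}\cG\gamma$ by Theorem \ref{MTH2} (2), so $1/h\in w\ZZ$. Therefore
$$
\nu\in\{0\}\cup\{1,\tfrac12,\tfrac13,\dots\}.
$$

Suppose that $\cG$ has genus $g$, has $s\geq 1$ classes of cusps, and has classes of elliptic points of orders $n_1,\dots,n_r$. As $f$ has no zeros in $\HH$, the valence formula \cite[Chapter 2]{Shi71} reads
$$
\frac{k\kappa}{2}=\nu_1+\dots+\nu_s\leq s,\qquad\text{where }\ \kappa=2g-2+s+\sum_{j=1}^r\Big(1-\frac1{n_j}\Big)>0 .
$$
If $k>6$, then $\kappa<s/3$, and this forces $g=0$ and $s\leq 2$.
\begin{itemize}
\item If $s=2$, then $0<\sum(1-1/n_j)<2/3$, so $r=1$ and $n_1=2$. Then $k=4(\nu_1+\nu_2)>6$, which gives $\nu_1=\nu_2=1$ and $k=8$.
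\item If $s=1$, then $1<\sum(1-1/n_j)<4/3$, so the orders are $(2,3)$, $(2,4)$ or $(2,5)$. Accordingly $k=12\nu_1$, $8\nu_1$ or $20\nu_1/3$. Since $k>6$ we have $\nu_1=1$, and since $2k\in\ZZ$ the last case does not occur.
\end{itemize}

When $k=12$, the group $\cG$ is a triangle group of type $(2,3,\infty)$, so it is conjugate to $\PSL_2(\ZZ)$ \cite[Section 10.6]{Bea83}. The conjugating map sends cusps to cusps, so it preserves $\PP^1(\QQ)$ and can be chosen to fix $\infty$. It is then $\tau\mapsto u\tau+b$ with $u>0$ and $b$ rational. A power of $f(\tau)/\Delta(u\tau+b)$ is a modular function for $\cG$ with no poles in $\HH$ or at the cusp, and is therefore constant.
\end{proof}

Since $l=2k+2$, Lemma \ref{lem:valence} proves the first assertion of Theorem \ref{MTH3}. For the second we use the following classical results.
\begin{enumerate}
\item[(d)] A positive definite even unimodular lattice $L$ of rank $24$ with no vectors of norm $2$ is the Leech lattice, and for every $x\in L\otimes\RR$ there is $y\in L$ with $(x-y)^2\leq 2$ \cite[Chapters 12 and 23]{CS99}.
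\item[(e)] The form $\Phi_{12}$ has weight $12$ and vanishes on $v^\perp$ for all $v\in\II_{26,2}$ with $v^2=2$. If $\II_{26,2}$ is written as the sum of two hyperbolic planes and the Leech lattice, then the value of $\Phi_{12}$ at the corresponding one-dimensional cusp is $\Delta$ \cite{Bor90, Bor95}.
\end{enumerate}

Let $l=26$, and take $u$ and $b$ from Lemma \ref{lem:valence}. We translate $\tau$ by the rational number $b/u$ and multiply the bilinear form of $V$ by $u$. Since $uZ^2=uz^2-2(u\tau)\omega$, the second operation replaces the coordinates $(\tau,z,\omega)$ by $(u\tau,z,\omega)$. After multiplying $F$ by a constant we may therefore assume that
$$
f=\Delta,\qquad \phi_1(\tau,z)=\sum_{x\in X}c_x\,\e\big(x^2\tau/2+(x,z)\big),
$$
where $X\subset V_0$ and all $c_x\neq 0$. Changing $V_0$ as in the proof of Lemma \ref{lem:main}, we may also assume that $0\in X$.

For $y\in V_0$ put $\alpha_y=(y^2/2-1,y,1)$. Then $\alpha_y^2=2$, and
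\begin{equation}\label{eq:distance}
(\alpha_y,\mu)=m\big(1-(x-y)^2/2\big)\qquad\text{for }\mu=m\,(x^2/2,x,1).
\end{equation}
Lemma \ref{lem:main} (2) with $h=1$ now shows that
\begin{equation}\label{eq:even}
(x-y)^2\in 2\ZZ\setminus\{2\}\qquad\text{for all }x,y\in X.
\end{equation}

\begin{lemma}\label{lem:Leech}
The set $X$ is a copy of the Leech lattice. After rational translations of $z$ and $\omega$, we have $c_x=-1$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. By \eqref{eq:SL2}, the expansion of $F|_{12}S^{-1}$ begins with $\Delta(\tau)+\psi(\tau,z)\e(\omega)$, where
\begin{equation}\label{eq:S}
\phi_1(\tau,z)=\tau^{-12}\,\e\big(-z^2/(2\tau)\big)\,\psi(-1/\tau,z/\tau).
\end{equation}
So \eqref{eq:even} also holds for the set $\widehat X\subset V_0$ attached to $\psi$ in the same way. Fix $x_0\in\widehat X$. By polarization, the group $L$ generated by $\widehat X-x_0$ is an even lattice, whose rank we do not yet know.

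Let $L'=\{y\in V_0:(y,L)\subset\ZZ\}$. For $y\in L'$ we have $\psi(\tau,z+y)=\e((x_0,y))\psi(\tau,z)$. By \eqref{eq:S}, this is equivalent to
$$
\e\big(y^2\tau/2+(y,z)\big)\,\phi_1(\tau,z+\tau y)=\e((x_0,y))\,\phi_1(\tau,z).
$$
Comparing the coefficients of $\e(y^2\tau/2+(y,z))$, we find that
\begin{equation}\label{eq:character}
y\in X\quad\text{and}\quad c_y=c_0\,\e(-(x_0,y))\qquad\text{for all }y\in L'.
\end{equation}
By \eqref{eq:even}, all norms in $L'$ lie in $2\ZZ\setminus\{2\}$. In particular $L'$ contains no rational line, so $L$ has rank $24$. As $L$ and $L'$ are both integral, $L\subset L'\subset L''=L$. Thus $L$ is the Leech lattice by (d). If $x\in X$, then $x^2$ and $(x-y)^2$ are even for every $y\in L$, so $x\in L'$. Hence $X=L$.

By Lemma \ref{lem:main} (1), $-1/c_0=\e(\beta)$ for some $\beta\in\QQ$. In view of \eqref{eq:character}, replacing $F$ by $F(\tau,z+x_0,\omega+\beta)$ makes every $c_x$ equal to $-1$.
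\end{proof}

The vectors $(A,(a,x,m),B)\in V$ with $A,B,a,m\in\ZZ$ and $x\in X$ now form a copy of $\II_{26,2}$. Let $\Phi_{12}$ be its Borcherds form, and consider the singular series $G=F-\Phi_{12}$. By (e) and Lemma \ref{lem:main} (1), both $\Phi_{12}$ and $F$ vanish on the hyperplanes $(\alpha_y,Z)=0$ for all $y\in X$. Both have value $\Delta$ at the cusp, so every vector of $\supp G$ has positive last coordinate.

Suppose that $G\neq 0$, and take $\mu=m\,(x^2/2,x,1)\in\supp G$ with $m$ minimal. By (d) there is $y\in X$ with $(x-y)^2\leq 2$, and then $t=-(\alpha_y,\mu)\leq 0$ by \eqref{eq:distance}. Lemma \ref{lem:reflection} shows that $t\neq 0$ and $\mu+t\alpha_y\in\supp G$. The last coordinate of this vector is $m+t<m$, contrary to the choice of $\mu$. Therefore $F=\Phi_{12}$, and Theorem \ref{MTH3} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BB66}
W.~L. Baily and A.~Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. (2) \textbf{84} (1966), 442--528.

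\bibitem{Bea83}
A.~F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem{BHV08}
B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{Bor90}
R.~E. Borcherds, \emph{The monster Lie algebra}, Adv. Math. \textbf{83} (1990), 30--47.

\bibitem{Bor95}
R.~E. Borcherds, \emph{Automorphic forms on $\Orth_{s+2,2}(\RR)$ and infinite products}, Invent. Math. \textbf{120} (1995), 161--213.

\bibitem{Bor98}
R.~E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem{Bru14}
J.~H. Bruinier, \emph{On the converse theorem for Borcherds products}, J. Algebra \textbf{397} (2014), 315--342.

\bibitem{CS99}
J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and groups}, third edition, Springer, 1999.

\bibitem{DSW23}
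T.~Driscoll-Spittler, N.~R. Scheithauer and J.~Wilhelm, \emph{Reflective modular varieties and their cusps}, arXiv:2312.02768.

\bibitem{LW26}
J.~Li and H.~Wang, \emph{Finiteness of strongly reflective modular forms}, arXiv:2611.16819.

\bibitem{Ma18}
S.~Ma, \emph{On the Kodaira dimension of orthogonal modular varieties}, Invent. Math. \textbf{212} (2018), 859--911.

\bibitem{Sch17}
N.~R. Scheithauer, \emph{Automorphic products of singular weight}, Compos. Math. \textbf{153} (2017), 1855--1892.

\bibitem{Shi71}
G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\bibitem{SWW26}
K.~Sun, H.~Wang and B.~Williams, \emph{Singular automorphic products and BKM algebras}, arXiv:2609.15658.

\bibitem{Wan23}
H.~Wang, \emph{On the classification of reflective modular forms}, arXiv:2301.12606.

\bibitem{WW22}
H.~Wang and B.~Williams, \emph{The fake monster algebra and singular Borcherds products}, arXiv:2207.14518.

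\bibitem{WW23}
H.~Wang and B.~Williams, \emph{On the non-existence of singular Borcherds products}, arXiv:2301.13367.

\end{thebibliography}

\end{document}
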